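\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Galois groups of generic sparse polynomials]
{Classifying the Galois groups of generic sparse polynomials in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
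Let $k$ be an algebraically closed field of characteristic $p>0$. For every finite set $A$ of exponents, we determine the Galois group of $\sum_{a\in A}c_ax^a$, where the $c_a$ are indeterminates over $k$. This answers a question of Esterov and Lang. The group is a monomial group. Its permutation part is symmetric, alternating, projective or affine, apart from six sporadic sets of exponents and their mirror images. The group is the full wreath product over its permutation part except in three situations, which we describe explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Prescribe the monomials that may occur in a polynomial in one variable, and take their coefficients to be independent indeterminates. What is the Galois group?

Over $\C$ the answer is uniform. Suppose that the exponents run from $0$ to $en$ and have greatest common divisor $e$. Esterov and Lang~\cite[Theorem~1.5]{EL} proved that the group is $C_e\wr\Sym(n)$. They asked how much of this survives in positive characteristic \cite[Remarks~1.1 and 1.6]{EL}. The survey \cite{SY} also records that the picture over fields other than $\C$ is unclear.

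In characteristic $p$, most attention has gone to trinomials. Uchida~\cite{Uchida}, Smith~\cite{Smith} and Cohen~\cite{Cohen} gave conditions for the group to be symmetric; Cohen also allowed more terms. Abhyankar and his collaborators realized linear groups and Mathieu groups by polynomials with few terms \cite{AbhNice,AbhMathieu,AY}. The closest earlier work is that of Kadets~\cite{Kadets}, who found all trinomials with coprime exponents whose group does not contain the alternating group. That paper and Rathmann's \cite{Rathmann} also study hyperplane sections of space curves, of which polynomials with more terms are a special case. However, Kadets's classification there concerns curves that are not strange, and most of our exceptions come from strange curves.

We solve the problem for every set of exponents and every $p$, over an algebraically closed field of constants. The number of terms and the common divisor of the exponents are unrestricted. Theorem~\ref{PermPart} lists the sets of coprime exponents whose group may fail to contain $\Alt(n)$, with their groups. Theorems~\ref{SignOdd} and \ref{SignTwo} separate $\Alt(n)$ from $\Sym(n)$. Theorem~\ref{Main} then gives the group for arbitrary exponents.

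The plan is taken from the classification of monomial groups of prime degree by B\'acskai, Flannery and O'Brien~\cite{BFO}. They first list the permutation parts, then treat the diagonal subgroup as a module for the permutation part, and then solve an extension problem. For non-solvable groups there are few modules, and entrywise power maps reduce the extension problem to groups with very small diagonal subgroup. The same happens for our Galois groups, although their degree need not be prime. Indeed, the irreducible monomial copies of $\Alt(5)$ and $M_{11}$ that need separate treatment in \cite{BFO} occur here, in characteristics $2$ and $3$.

We use Kadets's theorem and a theorem of Jones on primitive groups containing a cycle. Both depend on the classification of finite simple groups.

\section{Preliminaries}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and $\mu_e$ is its group of $e$th roots of unity.

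Let $f_A=\sum_{a\in A}c_ax^a$ have indeterminate coefficients, with $|A|\geq2$. Dividing by a power of $x$, we assume that $\min A=0$. Then $f_A$ is irreducible, being linear in $c_0$. We note a consequence:
\begin{equation}\label{ratio}
\text{if $z$ and $\zeta z$ are roots of $f_A$ and $\zeta\in k$, then $\zeta^a=1$ for all $a\in A$.}
\end{equation}
If $A\not\subseteq p\Z$ then $f_A$ is separable. If $A\subseteq p\Z$ then $f_A$ and $f_{A/p}$ have the same group, acting on their distinct roots. If $|A|=2$ then the group is cyclic and regular. So the following notation covers all remaining cases.

\begin{notation}
$B$ is a finite set of integers with $|B|\geq3$, $\min B=0$, $\max B=n$ and $\gcd B=1$. Put $K=k(c_b:b\in B)$ and $f=f_B$. Let $x_1,\dots,x_n$ be the roots of $f$, let $E=K(x_1,\dots,x_n)$, and let $T=\mathrm{Gal}(E/K)\leq\Sym(n)$. For $e\geq1$ prime to $p$, let $G_e$ be the Galois group of $f(x^e)$ over $K$.
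\end{notation}

The \emph{mirror image} of $B$ is $n-B$. The substitution $x\mapsto1/x$ shows that it has the same groups as $B$.

Choose $y_i$ with $y_i^e=x_i$. Each element of $G_e$ sends each $y_i$ to a multiple of some $y_j$ by an element of $\mu_e$. Thus $G_e$ is a group of $n\times n$ monomial matrices, contained in $\mu_e\wr T$. In the language of \cite{BFO}, it has \emph{permutation part} $T$ and \emph{diagonal subgroup}
\[
D_e=G_e\cap\mu_e^n=\mathrm{Gal}(E(y_1,\dots,y_n)/E).
\]
Our work divides into four steps.
\begin{enumerate}
\item Find the $B$ for which $T\not\geq\Alt(n)$, and identify $T$ for these.
\item Decide when $T\leq\Alt(n)$.
\item Find the relevant $T$-submodules, and the $e$ for which $D_e$ is scalar.
\item Recover each $G_e$ from a group with scalar diagonal subgroup.
\end{enumerate}
They occupy Sections~\ref{SecPerm}--\ref{SecExt}, in this order.

\subsection{Specialization}

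A polynomial $g$ over a field $F\supseteq k$ is \emph{admissible} if it is separable of degree $n$, its exponents lie in $B$, and $g(0)\neq0$. Admissible polynomials form a dense open subset of an affine space. Over that subset, the roots of $g(x^e)$ form a finite \'etale cover with an action of $\mu_e$. Hence the Galois group of $g(x^e)$ over $F$ is a subgroup of the monomial group $G_e$, once the roots are suitably labeled. We use this without further comment. Over $k((t))$, a polynomial with exponents in $B$ can be made admissible by an arbitrarily small change of its coefficients.

The next three lemmas are of a standard kind.

\begin{lemma}\label{TwoTrans}
$T$ is $2$-transitive. The roots $x_1,x_2$ are algebraically independent over $k$, and $K(x_1,x_2)$ is purely transcendental over $k(x_1,x_2)$.
\end{lemma}
\begin{proof}
For distinct $y,z\in k^\times$, the vectors $(y^b)_{b\in B}$ and $(z^b)_{b\in B}$ are linearly independent. So the triples $(g,y,z)$, where $g$ has exponents in $B$ and $g(y)=g(z)=0$, form a vector bundle over the variety of such pairs $(y,z)$. It is irreducible, and its function field is $K(x_1,x_2)$.
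\end{proof}

\begin{lemma}\label{Scalars}
$G_e$ contains all scalar matrices over $\mu_e$.
\end{lemma}
\begin{proof}
These form the Galois group of $g(tx^e)$ over $k(t)$, for admissible $g\in k[x]$.
\end{proof}

\begin{lemma}\label{Transp}
Suppose that $g\in k[x]$ has exponents in $B$, degree $n$, and exactly $n-1$ distinct roots, all non-zero. Then the Galois group of some admissible polynomial over $k((t))$ is generated by a transposition, and $T=\Sym(n)$. Such a $g$ exists if $B$ meets at least three residue classes modulo $p$.
\end{lemma}
\begin{proof}
Take an admissible polynomial congruent to $g+t$ modulo $t^2$. It has $n-2$ roots in $k((t))$, and an Eisenstein quadratic factor at the double root of $g$. This gives the transposition, and $T=\Sym(n)$ by Lemma~\ref{TwoTrans}.

Suppose that $B$ meets three classes. Then for $z\neq0$ the linear forms $g(z)$, $g'(z)$, $g''(z)$ in the coefficients of $g$ are independent. The pairs $(g,z)$ with $g(z)=g'(z)=0$ form an irreducible variety $Y$ of dimension $|B|-1$. The conditions $g''(z)\neq0$, $g(0)\neq0$, $\deg g=n$ define a dense open subset $Y_0$. At a point of $Y_0$, the projection $(g,z)\mapsto g$ maps the tangent space onto the hyperplane $\{h:h(z)=0\}$. So the image of $Y$ is dense in a hypersurface. A general point $g$ of this hypersurface is smooth and is not in the image of $Y\setminus Y_0$. Its tangent hyperplane determines $z$, so $g$ has just one multiple root, which is double.
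\end{proof}

Newton polygons have long been used to produce cycles in Galois groups; see \cite{Cohen,Kadets}. We need a version that allows wild ramification.

\begin{notation}
Let $u$ be the least $b\in B$ such that $p\nmid b$, and let $v$ be the greatest $b\in B$ such that $p\nmid n-b$.
\end{notation}

Every $b\in B$ satisfies $b\geq u$ or $b\leq v$. Indeed, if $p\mid n$ then $u\leq v$; and if $p\nmid n$ and $b<u$ then $p\nmid n-b$.

\begin{lemma}\label{Jordan}
Let $a<b$ be elements of $B$. Suppose that $a=0$ or $a\geq u$, and that $b=n$ or $b\leq v$. Then $T$ has a subgroup that is transitive on $b-a$ points, fixes all other points, and has a normal Sylow $p$-subgroup. If $p\nmid b-a$ then $T$ contains a $(b-a)$-cycle.
\end{lemma}
\begin{proof}
By hypothesis there is a non-zero $g\in k[x]$ with exponents in $B\cap[0,a]$ and with $a$ distinct non-zero roots. Likewise, there is a non-zero $h\in k[x]$ with exponents in $B\cap[b,n]$ and with $n-b$ distinct non-zero roots. Take an admissible polynomial over $k((t))$ close to
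\[
t^{2a+1}g(x/t^2)+h(x).
\]
It has $a$ roots of valuation $2$ and $n-b$ roots of valuation $0$. All these lie in $k((t))$, by Hensel's Lemma. The other $b-a$ roots have valuation $1/(b-a)$, so they are conjugate. Finally, a Galois group over $k((t))$ has a normal Sylow $p$-subgroup, and an extension of $k((t))$ of degree prime to $p$ is cyclic.
\end{proof}

\subsection{Cycles and trinomials}

Write $[i]_q=(q^i-1)/(q-1)$. We quote three results.

\begin{theorem}[Jones {\cite[Theorem~1.2]{Jones}}]\label{Jones}
Let $H\leq\Sym(n)$ be primitive, with $H\not\geq\Alt(n)$. Suppose that $H$ contains a cycle of length $n-j\geq2$. Then $j\leq2$, and the following hold, where $Q$ denotes a prime power.
\begin{itemize}
\item[(i)] If $j=0$, then $n$ is prime and $H\leq\AGL(1,n)$; or $n=[d]_Q$ with $d\geq2$ and $\PGL(d,Q)\leq H\leq\PGaL(d,Q)$; or $H$ is $\PSL(2,11)$, $M_{11}$, $M_{23}$ with $n=11,11,23$ respectively.
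\item[(ii)] If $j=1$, then $n=Q^d$ and $\AGL(d,Q)\leq H\leq\mathrm{A\Gamma L}(d,Q)$; or $n-1\geq5$ is prime and $H$ is $\PSL(2,n-1)$ or $\PGL(2,n-1)$; or $H$ is $M_{11}$, $M_{12}$, $M_{24}$ with $n=12,12,24$ respectively.
\item[(iii)] If $j=2$, then $n=Q+1$ and $\PGL(2,Q)\leq H\leq\PGaL(2,Q)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Kantor \cite{Kantor}]\label{Kantor}
A subgroup of $\GL(d,q)$ that contains a Singer cycle has a naturally embedded $\GL(d/r,q^r)$ as a normal subgroup, for some $r\mid d$.
\end{theorem}

\begin{theorem}[Kadets \cite{Kadets}]\label{Kadets}
Let $B=\{0,m,n\}$, where $m<n/2$ and $\gcd(m,n)=1$. Then $T\geq\Alt(n)$ except possibly in the following cases, where $q$ is a power of $p$.
\begin{itemize}
\item[(i)] $(m,n)=(1,q)$; here $T=\AGL(1,q)$.
\item[(ii)] $(m,n)=([i]_q,[d]_q)$; here $T=\PGL(d,q)$.
\item[(iii)] $(p,m,n)$ is $(2,1,6)$, $(2,3,23)$, $(2,1,24)$, $(3,2,11)$ or $(3,1,12)$; here $T$ is $\PSL(2,5)$, $M_{23}$, $M_{24}$, $M_{11}$, $M_{11}$ respectively.
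\end{itemize}
\end{theorem}

\section{Permutation parts}\label{SecPerm}

\subsection{The list}

\begin{definition}
Call $B$ \emph{special} if $B$ or its mirror image appears in Table~\ref{List}. There $q>1$ is a power of $p$, and $J$ is a set of integers with $\min J=0$, $\max J=d$ and $\gcd J=1$. We call $B$ \emph{projective} if it or its mirror image is in the first row, and \emph{affine} if it or its mirror image is in the second.
\end{definition}

\begin{table}[h]
\begin{tabular}{|c|c|c|}\hline
$p$ & $B$ & $T$\\ \hline\hline
any & $\{[i]_q : i\in J\}$ & $\PGL(d,q)$\\
any & $\{0\}\cup\{q^i : i\in J\}$ & $\AGL(d,q)$\\
any & $\{0,1,q,q+1\}$ & $\PGL(2,q)$\\ \hline
$2$ & $\{0,1,6\}$ & $\PSL(2,5)$\\
$2$ & $\{0,3,23\}$ & $M_{23}$\\
$2$ & $\{0,1,24\}$, \ $\{0,1,4,24\}$ & $M_{24}$\\
$3$ & $\{0,2,11\}$, \ $\{0,1,12\}$ & $M_{11}$\\ \hline
\end{tabular}
\medskip
\caption{Special sets of exponents}\label{List}
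\end{table}

These examples are essentially known \cite{AbhNice,AbhMathieu,AY,Rathmann}. Our task is to show that there are no others. For convenience we first verify the table. The last step of the verification is the linearization method of Serre and Abhyankar.

\begin{proposition}\label{Table}
If $B$ is special then $T$ is as stated in Table~\ref{List}. If $B$ is projective then $G_{q-1}=\GL(d,q)$, acting on the non-zero vectors of $\F_q^d$.
\end{proposition}
\begin{proof}
In the first row, $yf(y^{q-1})$ is an $\F_q$-linear polynomial of degree $q^d$. So $G_{q-1}\leq\GL(d,q)$, and $T$ is the induced group on projective points. The specialization $y^{q^d-1}-t$ supplies a Singer cycle. Let $r$ be as in Theorem~\ref{Kantor}. If $1<r<d$ then the $\F_{q^r}$-lines give blocks for $T$, contrary to Lemma~\ref{TwoTrans}. If $r=d$ then $n(n-1)\leq|T|\leq nd$, so $d=q=2$ and $T=\GL(2,2)$. Thus $G_{q-1}=\GL(d,q)$ in all cases.

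In the second row, the roots of $f$ form a coset of the space of roots of $f-c_0$. The latter polynomial has group $\GL(d,q)$, by the previous paragraph (or trivially, if $d=1$). Adjoining its roots to $K$ leaves $f$ irreducible. So $T$ also contains all translations.

In the third row, the roots satisfy $x^q=M(x)$ for one M\"obius transformation $M$ over $K$. Hence their cross-ratios lie in $\F_q$, and $T$ preserves them. Thus $T\leq\PGL(2,q)$. Equality holds because $B\supseteq\{0,1,q+1\}$.

By Theorem~\ref{Kadets}, only $\{0,1,4,24\}$ is left. In $K[x]/(f)$, the $K$-span of the $x^i$ for
\[
i\in\{0,1,2,3,4,6,8,9,12,13,16,18\}
\]
is closed under squaring. Therefore $f$ divides a non-zero additive polynomial of degree at most $2^{12}$, and $T$ embeds in $\GL(12,2)$. That group has order prime to $19$, so $T\not\geq\Alt(24)$. Since $T\geq M_{24}$, Theorem~\ref{Jones}(ii) gives equality.
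\end{proof}

\subsection{Completeness}

\begin{lemma}\label{Exclude}
Let $1<b<q$ be powers of $p$. If $n=q+b$ and $1,b\in B$, then some non-identity element of $T$ fixes at least $q$ points.
\end{lemma}
\begin{proof}
Let $g=x^n+t^{1-b}x^b+x$, with splitting field $k((\pi))$ over $k((t))$. Normalize the valuation so that $t$ has value $1$. Let $\gamma$ be a new indeterminate, and consider the admissible polynomial $h=g+\gamma t$ over $F=k(\gamma)((\pi))$. Modulo $\pi$ we have $h(tX)/t\equiv X^b+X+\gamma$. So $h$ does not split over $F$.

Now $g$ has $q$ roots $z$ of valuation $-(b-1)/q$. For each of them,
\[
g(z+tX)/t=t^{n-1}X^n+z^bt^{q-1}X^q-z^{1-b}t^{b-1}X^b+X .
\]
This is congruent to $X$ modulo $\pi$, because $b(b-1)<q(q-1)$. Hence the $q$ discs $z+t\,k(\gamma)[[\pi]]$ are distinct. By Hensel's Lemma each contains a root of $h$. So $h$ has $q$ roots in $F$.
\end{proof}

In the next two propositions $T\not\geq\Alt(n)$, so $n\geq5$. Call $b\in B$ \emph{inner} if $2\leq b\leq n-2$. Then
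\begin{equation}\label{inner}
\text{every inner $b$ satisfies $p\mid b$ or $p\mid n-b$.}
\end{equation}
For otherwise $u\leq b\leq v$, and Lemma~\ref{Jordan} gives cycles of lengths $b$ and $n-b$. One of them fixes at least three points, contrary to Theorem~\ref{Jones}.

For inner $b\geq u$, let $I_b$ be the subgroup that Lemma~\ref{Jordan} attaches to the pair $b<n$. It fixes exactly $b$ points and is transitive on the rest.

\begin{proposition}\label{pDivides}
If $T\not\geq\Alt(n)$ and $p\mid n$, then $B$ is special.
\end{proposition}
\begin{proof}
Inner elements are multiples of $p$. So, passing to the mirror image if necessary, $1\in B$ and $u=1$.

Suppose that $n-1\in B$. If $p$ is odd then $B$ meets three classes modulo $p$. If $p=2$ then the only multiple root of $(x^n+1)+x(x^{n-2}+1)$ is $1$, and it is double because exactly one of $n$, $n-2$ is divisible by $4$. Both cases contradict Lemma~\ref{Transp}. Thus $n-1\notin B$.

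Now $T$ contains an $(n-1)$-cycle, and it contains the group of $\{0,1,n\}$. By Theorem~\ref{Kadets}, either $n$ is a power of $p$, or $(p,n)$ is $(2,6)$, $(3,12)$ or $(2,24)$.

Let $n=p^r$. Then $T\geq\AGL(1,n)$. We cannot have $T\leq\PGL(2,n-1)$ with $n-1\geq5$ prime, since that group has dihedral Sylow $2$-subgroups. So $T\leq\AGL(r,p)$ by Theorem~\ref{Jones}(ii). The fixed points of $I_b$ form an affine subspace. Hence each inner $b$ is a power of $p$, and $B$ is affine.

For $n=6,12,24$, Theorem~\ref{Jones}(ii) shows that a non-identity element of $T$ fixes at most $2,4,8$ points respectively. Let $b$ be inner. If $n=6$ then $b=2$, and if $n=12$ then $b=3$. Lemma~\ref{Exclude} excludes both.

Let $n=24$, so $T=M_{24}$. If $b\geq5$ then $I_b$ stabilizes the octad through five of its fixed points. This forces $b=8$, which Lemma~\ref{Exclude} excludes. If $b=2$ then $I_b\leq M_{22}$ is transitive on $22$ points. So an element of order $11$ normalizes a non-trivial $2$-subgroup of $M_{22}$. That subgroup has order at most $2^7$, and $2$ has order $10$ modulo $11$, so the element centralizes it. But $M_{22}$ has no element of order $22$. Thus $b=4$.
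\end{proof}

\begin{proposition}\label{pCoprime}
If $T\not\geq\Alt(n)$ and $p\nmid n$, then $B$ is special.
\end{proposition}
\begin{proof}
We first show that $B\setminus\{0,n\}\subseteq\Sigma\cup(n-\Sigma)$, where one of the following holds:
\begin{itemize}
\item[(a)] $n=[d]_q$ for a power $q$ of $p$, and $\Sigma=\{[i]_q:0<i<d\}$;
\item[(b)] $(p,n,\Sigma)$ is $(3,11,\{2\})$ or $(2,23,\{3\})$.
\end{itemize}
If $B$ has no inner element, this follows from Theorem~\ref{Kadets}. It also follows if $n$ is $11$ or $23$, on applying that theorem to each subset $\{0,b,n\}$; note that these $n$ are not of the form $[d]_q$.

So suppose that $n\neq11,23$, and let $b$ be inner. By symmetry we may assume while treating $b$ that $b\geq u$. Lemma~\ref{Jordan} gives an $n$-cycle. Also $T\not\leq\AGL(1,n)$, since $I_b$ fixes two points. By Theorem~\ref{Jones}(i), $\PGL(d,Q)\leq T\leq\PGaL(d,Q)$.

Suppose that $d=2$. If $b\geq3$ then $I_b$ is cyclic, so it contains a cycle fixing $b$ points, which is impossible. Hence $b=2$. If $p=2$ then $2\leq v$, and Lemma~\ref{Jordan} gives a transposition. So $p$ is odd, and $p\mid Q-1$ by \eqref{inner}. Theorem~\ref{Kadets}, applied to $\{0,2,n\}$, shows that $n$ cannot be odd. Thus $Q=r^j$ for an odd prime $r$. We apply Lemmas~\ref{TwoTrans} and \ref{Scalars} to $\{0,1,n/2\}$. They show that the group of $\{0,2,n\}$ has order at least $n(n-2)/2$, and has a central involution without fixed points. An involution of $\PGaL(2,Q)$ without fixed points lies in $\PGL(2,Q)$, where its centralizer is dihedral of order $2n$. Therefore $n(n-2)/2\leq2nj$, that is, $Q\leq4j+1$. So $Q\in\{3,5,9\}$, and $Q-1$ has no odd prime divisor. This is a contradiction.

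Thus $d\geq3$. A line through two fixed points of $I_b$ is $I_b$-invariant. If it contained a moved point then it would contain all moved points. But a collineation that fixes every point off a line is trivial. Hence the fixed points of $I_b$ are the points of a subspace $W$ of $V=\F_Q^d$, and $b=[i]_Q$ with $i=\dim W\geq2$. In particular $b\geq3$, so $T$ has no $(n-b)$-cycle. Therefore $p\mid n-b$, and the normal Sylow $p$-subgroup $P$ of $I_b$ is non-trivial.

Since $\dim W\geq2$, we may regard $I_b$ as a subgroup of $\GL(V)$ that is the identity on $W$. If $p\nmid Q$ then $[V,P]$ is a non-zero $I_b$-invariant subspace meeting $W$ trivially. Transitivity then gives $V=W\cup[V,P]$, which is absurd. So $p\mid Q$, and (a) holds with $q=Q$.

In both (a) and (b), the elements of $\Sigma$ are less than $n/2$ and congruent to $n$ modulo $p$. If $B$ meets only one of $\Sigma$ and $n-\Sigma$, then $B$ is special. Otherwise take any $a\in B\cap\Sigma$ and $b\in B\cap(n-\Sigma)$. Then $u\leq a<b\leq v$, so $T$ contains cycles of lengths $a$ and $n-b$. Theorem~\ref{Jones} forces $a=n-b=1$. Thus $B=\{0,1,n-1,n\}$ and $p\mid n-1$. Lemma~\ref{Jordan} now gives an $(n-2)$-cycle. By Theorem~\ref{Jones}(iii), $n-1$ is a prime power, hence a power of $p$.
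\end{proof}

Propositions~\ref{Table}, \ref{pDivides} and \ref{pCoprime} complete the first step.

\begin{theorem}\label{PermPart}
If $B$ is special then $T$ is given by Table~\ref{List}. Otherwise $T$ is $\Alt(n)$ or $\Sym(n)$.
\end{theorem}

\section{Permutation part $\Alt(n)$ or $\Sym(n)$}

By Lemma~\ref{Transp}, the question arises only when $B$ meets exactly two classes modulo $p$. There are two ways for this to happen.

\begin{definition}
An element $s\in B$ is \emph{isolated} if all other elements of $B$ are congruent to each other modulo $p$. We call $B$ \emph{balanced} if it meets exactly two classes modulo $p$, each in at least two elements. For balanced $B$, let $N$ be the greatest common divisor of the differences of congruent elements.
\end{definition}

If $B$ is balanced then $\gcd(u,N)=1$ and
\begin{equation}\label{split}
f=g(x^N)+x^uh(x^N).
\end{equation}
Here $g$ and $h$ are non-constant with non-zero constant terms, and their exponents together have greatest common divisor $1$.

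\subsection{Odd characteristic}

Put $\Delta=\prod_{i<j}(x_i-x_j)^2$.

\begin{theorem}\label{SignOdd}
Let $p$ be odd.
\begin{itemize}
\item[(i)] $T\leq\Alt(n)$ if and only if one of the following holds: $B$ is balanced and $N$ is even; $n$ is even and $B$ has an odd isolated element; $n$ is odd and $0$ or $n$ is isolated.
\item[(ii)] $\Delta c_0/c_n$ is a square in $K$ if and only if $n$ is even and $B$ has an even isolated element.
\end{itemize}
\end{theorem}
\begin{proof}
Recall that $T\leq\Alt(n)$ if and only if $\Delta$ is a square. Write $\sim$ for equality up to a factor in $k^\times$. Then $\Delta\sim c_n^{-n}\prod_if'(x_i)$ and $\prod_ix_i\sim c_0/c_n$.

If $B$ meets three or more classes, use the specialization in Lemma~\ref{Transp}. There $\Delta$ becomes a non-square of $k((t))$, while $c_0/c_n$ becomes a unit and hence a square. So neither $\Delta$ nor $\Delta c_0/c_n$ is a square in $K$.

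If $s$ is isolated then $x_if'(x_i)\sim c_sx_i^s$. Hence
\[
\Delta\sim(c_s/c_n)^n(c_0/c_n)^{s-1},
\]
and both claims can be read off.

Let $B$ be balanced, and let $n_0$, $n_1$ be the degrees of the two summands in \eqref{split}. We have $x_if'(x_i)\sim x_i^uh(x_i^N)$. Evaluating the resultant of $f$ and $h(x^N)$ at the roots of the latter, we get
\[
\Delta\sim c_0^{\,u-1}c_n^{\,1-n_0-n_1}\Res(g,h)^N .
\]
If $N$ is even then $n_0$ is even and $u$, $n_1$ are odd, so $\Delta$ is a square. Suppose that $N$ is odd. One of $g$, $h$ is separable, say $h$; the other case is symmetric. By \eqref{ratio}, $g$ takes distinct values at the roots of $h$. So $\Res(g,h)$, as a polynomial in the constant term of $g$, has positive degree and distinct non-zero roots. Hence $\Delta$ is not the product of a square and a monomial in the $c_b$.
\end{proof}

\subsection{Characteristic $2$}

Let $p=2$. Then $B$ is balanced or has an isolated element. We compute the sign character locally by Artin--Schreier theory. The class of $X^2+a_1X+a_0$ is $a_0/a_1^2$, and a product of quadratic characters corresponds to the sum of their classes.

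Let $C$ be the set of even elements, or the set of odd elements, of $B$. Put $C'=B\setminus C$, and write $f=f_C+f_{C'}$ accordingly. Define
\[
\lambda(z)=\sum_{b\in C}\binom b2c_bz^b,\qquad
\sigma_C=\sum_z\frac{\lambda(z)}{f_{C'}(z)},
\]
where $z$ runs over the distinct non-zero roots of $f_C$. If $C$ lies in one class modulo $4$, then each $\lambda(z)$ is $0$ and so $\sigma_C=0$. Otherwise each $z$ is a double root and $\lambda(z)\neq0$.

\begin{lemma}\label{Pencil}
Suppose that $B$ misses a class modulo $4$. Then $T\leq\Alt(n)$ if and only if $\sigma_C=0$ for both choices of $C$.
\end{lemma}
\begin{proof}
Let $L$ be the perfect closure of $K$. The group of $f_C+tf_{C'}$ over $L(t)$ is again $T$. Let $\chi$ be its sign character. Since $f_C$ and $f_{C'}$ have no common root, $\chi$ is unramified away from $t=0,\infty$. Interchanging $C$ and $C'$ interchanges these two places, so we study $t=0$.

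Over $L((t))$ the roots fall into clusters, which tend to $0$, to $\infty$, or to a non-zero root $z$ of $f_C$. A cluster at $0$ or $\infty$ has odd size and is given by an Eisenstein polynomial in $x$ or $1/x$. So the group induced on it is cyclic of odd order.

The roots $z$ have a common multiplicity $q$, a power of $2$. Put $x=z(1+X)$, and divide by $1+X$ if $C$ consists of odd numbers. Then $f_C$ becomes a series in $X^2$, and $f_{C'}$ becomes $f_{C'}(z)(1+X+\cdots)$. By Weierstrass preparation, the cluster at $z$ is given by an Eisenstein polynomial $X^q+\dots+a_1X+a_0$ over $L(z)((t))$ with
\[
a_0\equiv a_1\equiv tf_{C'}(z)/\rho \pmod{t^2},
\]
where $\rho$ is the coefficient of $X^q$ in $f_C$.

If $C$ meets two classes modulo $4$, then $q=2$ and $\rho=\lambda(z)$. On the inertia group, $\chi$ therefore has class $\sigma_C/t$. So $\chi$ is unramified at $0$ if and only if $\sigma_C=0$.

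If $C$ lies in one class modulo $4$, then either there are no roots $z$, or $q\geq4$. In the latter case let $\pi^{q-1}=a_1$, and let $\alpha$ be a root of the Eisenstein polynomial. Substituting $X=\alpha+\pi Y$ and dividing by $\pi^q$, we get a polynomial that reduces to $Y^q+Y$. Thus differences of roots, divided by $\pi$ and reduced, make the cluster an affine line over $\F_q$. The stabilizer of the cluster acts through $\AGL(1,q)\leq\Alt(q)$. Clusters have even size, so the whole decomposition group at $t=0$ consists of even permutations.

Hence $\chi\neq1$ if some $\sigma_C\neq0$. If both vanish then $\chi$ is unramified everywhere, so it comes from an extension of $L$. By hypothesis the preceding paragraph applies at one of the rational places $0$, $\infty$. Thus $\chi=1$.
\end{proof}

\begin{lemma}\label{FourClasses}
If $B$ meets all four classes modulo $4$, then $T\not\leq\Alt(n)$.
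\end{lemma}
\begin{proof}
Here $B$ is balanced, $N=2m$ with $m$ odd, and each of $g$, $h$ in \eqref{split} has an odd exponent. Specialize $g$ and $h$ to general polynomials over $k$ that vanish at $1$. Then $\alpha=g'(1)$ and $\beta=h'(1)$ are non-zero, and $\alpha/\beta\notin\mu_m$. Also $1$ is the only common root of $g$ and $h$, since their exponents are together coprime.

Consider $g(x^N)+x^u(h(x^N)+t)$ over $k((t))$. It is admissible, and its multiple roots modulo $t$ are the $\zeta\in\mu_m$. With $x=\zeta(1+X)$ and $\omega=\zeta^u$, it becomes
\[
\bigl((\alpha+\omega\beta)X^2+\omega\beta X^3+\cdots\bigr)+t\omega(1+X+\cdots).
\]
Its quadratic factor at $\zeta$ has $a_0\equiv t\omega/(\alpha+\omega\beta)$ and $a_1\equiv t\omega\alpha/(\alpha+\omega\beta)^2$ modulo $t^2$. So the sign character has class
\[
\frac1t\sum_{\omega\in\mu_m}\frac{(\alpha+\omega\beta)^3}{\omega\alpha^2}.
\]
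The sum is $(\alpha+\beta)^3/\alpha^2$ if $m=1$, and $\beta$ if $m>1$. In both cases it is non-zero.
\end{proof}

\begin{theorem}\label{SignTwo}
Let $p=2$.
\begin{itemize}
\item[(i)] If $B$ is balanced, then $T\leq\Alt(n)$ if and only if $N>2$ and $B$ misses a class modulo $4$.
\item[(ii)] If $s\in B$ is isolated, then $T\leq\Alt(n)$ if and only if $\sum_{b\neq s}\binom b2c_bS_{b-s}=0$, where $S_j$ is the sum of the $j$th powers of the distinct non-zero roots of $f-c_sx^s$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (ii) restates Lemma~\ref{Pencil}. For (i), Lemma~\ref{FourClasses} lets us assume that $B$ misses a class modulo $4$. If $4\mid N$ then both $\sigma_C$ vanish. Otherwise $N/2$ is odd, and exactly one $C$ meets two classes modulo $4$. Replacing $z$ by $\zeta z$, where $\zeta\in\mu_{N/2}$, multiplies the corresponding term of $\sigma_C$ by $\zeta^{\pm u}$. So $\sigma_C=0$ if $N>2$. If $N=2$ then, by \eqref{ratio}, the $f_{C'}(z)$ are pairwise non-proportional linear forms in the $c_b$, $b\in C'$. So $\sigma_C\neq0$. Now apply Lemma~\ref{Pencil}.
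\end{proof}

The condition in (ii) is evaluated by Newton's identities. For example, if $B=\{0,1,3,n\}$ with $n\geq5$ odd, then $T\leq\Alt(n)$ unless $n$ is $5$ or $9$.

\section{Diagonal subgroups}

We return to arbitrary $p$.

\begin{lemma}\label{End}
Suppose that $b\in B$, $p\nmid b$ and $b\leq v$. Then $D_e$ has an element with $b$ entries of order $e$ and all other entries $1$. In particular, if $b=1$ then $G_e=\mu_e\wr T$.
\end{lemma}
\begin{proof}
Take $h$ as in the proof of Lemma~\ref{Jordan}. The group of $h(x^e)+t$ over $k((t))$ is generated by a $be$-cycle on the roots of positive valuation. Its $b$th power is the required element.
\end{proof}

Up to mirror image, the case $b=1$ applies to all special $B$ other than the projective sets, $\{0,2,11\}$ and $\{0,3,23\}$. It applies if $n=2$. It also applies if $T=\Alt(4)$, for then $T$ has no $4$-cycle, so $p=2$. Hence we may assume for the rest of this section that
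\begin{equation}\label{rest}
\parbox{0.82\textwidth}{$B$ is projective; or $(p,B)$ is $(3,\{0,2,11\})$ or $(2,\{0,3,23\})$; or $B$ is not special, and $T=\Sym(n)$ with $n\geq3$ or $T=\Alt(n)$ with $n\geq5$.}
\end{equation}

The next lemma is known (see Mortimer~\cite{Mortimer}, and \cite{BFO} for prime degree). One short argument covers the groups that we need.

\begin{lemma}\label{Modules}
Let $\ell\neq p$ be prime. A $T$-submodule of $\F_\ell^n$ either consists of constant vectors or contains all vectors with coordinate sum $0$.
\end{lemma}
\begin{proof}
Let $M$ be a submodule with a non-constant vector. By $2$-transitivity, it suffices to find in $M$ a difference of two standard basis vectors. If $T=\Sym(n)$, we subtract from a non-constant vector its image under a suitable transposition.

In the other cases $T$ has an elementary abelian $\ell'$-subgroup $P\neq1$ with these properties: $P$ is regular on a set $\Gamma$, it fixes all other points, and $N_T(P)$ is transitive on $P\setminus\{1\}$. In $\PGL(d,q)$, take the elations with a given axis. In $M_{11}$, take the subgroup $3^2$ of a two-point stabilizer. In $M_{23}$, take the subgroup $2^4$ of $2^4{:}\Alt(7)$. In $\Alt(n)$, take the group generated by a $3$-cycle if $\ell\neq3$, and a four-group on four points if $\ell=3$.

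Now $[\F_\ell^n,P]$ consists of the vectors supported on $\Gamma$ with sum $0$. It affords each non-trivial character of $P$ once, so it is an irreducible $N_T(P)$-module. The normal closure of $P$ is transitive, so $[M,P]\neq0$. Hence $M\supseteq[\F_\ell^n,P]$.
\end{proof}

\begin{definition}
Let $e_0=q-1$ if $B$ is projective. Let $e_0=2$ if $p=3$ and $B$ is $\{0,2,11\}$ or its mirror image. For all other $B$, let $e_0=1$.
\end{definition}

\begin{proposition}\label{ScalarDiag}
$D_e$ is scalar if and only if $e\mid e_0$. If $(p,B)=(3,\{0,2,11\})$ then $G_2=\langle-1\rangle\times M_{11}$, where the factor $M_{11}$ is transitive on the $22$ roots.
\end{proposition}
\begin{proof}
For projective $B$, Proposition~\ref{Table} shows that $D_{e_0}$ is scalar. Let $(p,B)=(3,\{0,2,11\})$. In $K[y]/(f(y^2))$, the span of $y,y^3,y^5,y^9,y^{15}$ is closed under cubing (cf.~\cite{AbhMathieu}). So $G_2$ embeds in $\GL(5,3)$, and $|D_2|\leq2^5$. By Lemma~\ref{Modules}, $D_2$ is scalar. Since $D_e$ is an image of $D_{e_0}$ under a power map when $e\mid e_0$, one implication follows.

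Suppose that $D_e$ is scalar. Then all $y_i/y_j$ lie in $E$. By Lemma~\ref{TwoTrans}, $y_1/y_2$ generates a cyclic extension of $K(x_1,x_2)$ of degree $e$. So the two-point stabilizer $T_{12}$ acts on $y_1/y_2$ by a character of order $e$. Recall that $p\nmid e$.

For projective $B$ this gives $e\mid q-1$. For $M_{23}$ the group $T_{12}=\PSL(3,4)$ is perfect, so $e=1$. For $M_{11}$ we have $T_{12}=3^2{:}Q_8$, so $e\mid2$. In this last case $n$ is odd, so the matrices in $G_2$ whose non-zero entries have product $1$ form a complement to $\langle-1\rangle$. The complement is transitive on the roots, since otherwise $T_{12}$ would fix $y_1/y_2$.

It remains to treat non-special $B$. Suppose that $e>1$; we may assume that $e$ is prime. Then either $T=\Sym(n)$ with $n\geq4$ and $e=2$, or $T=\Alt(n)$ with $n\in\{5,6\}$ and $e=3$. If $T=\Sym(n)$ and $n\geq5$, then the transposition $(4,5)$ negates each of $y_1/y_2$, $y_2/y_3$ and $y_1/y_3$, which is absurd.

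By Lemma~\ref{End}, every $b\in B$ with $b\leq v$ is divisible by $p$. Hence $p\nmid n$, and every element of $B$ is congruent to $0$ or $n$ modulo $p$. So $T$ contains an $n$-cycle, which excludes $\Alt(6)$. If $T=\Sym(4)$ then $p=3$ and $B\subseteq\{0,1,3,4\}$. If $T=\Alt(5)$ then $p=2$; also $B\subseteq\{0,1,4,5\}$, because $2\in B$ or $3\in B$ would give a transposition by Lemma~\ref{Jordan}. In both cases $B$ is special, a contradiction.
\end{proof}

\section{The extension problem}\label{SecExt}

For $m\mid e$, let $\kappa_m\colon\mu_e\wr T\to\mu_m\wr T$ raise each non-zero matrix entry to the power $e/m$. This homomorphism maps $G_e$ onto $G_m$. As in \cite{BFO}, we describe groups as preimages under such maps. For a monomial matrix $g$, let $\nu(g)$ be the product of its non-zero entries, and let $\mathrm{sgn}(g)$ be the sign of its permutation.

\begin{theorem}\label{Main}
Let $p\nmid e$. The group $T$ is given by Theorems~\ref{PermPart}, \ref{SignOdd} and \ref{SignTwo}, and $G_e$ is as follows.
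\begin{itemize}
\item[(i)] Let $B$ be projective, and put $m=\gcd(e,q-1)$. Then $G_m$ is $\GL(d,q)/\mu_{(q-1)/m}$, acting on non-zero vectors modulo $\mu_{(q-1)/m}$, and $G_e=\kappa_m^{-1}(G_m)$.
\item[(ii)] Let $p=3$, let $B$ be $\{0,2,11\}$ or $\{0,9,11\}$, and let $e$ be even. Then $G_2=\langle-1\rangle\times M_{11}$ as in Proposition~\ref{ScalarDiag}, and $G_e=\kappa_2^{-1}(G_2)$.
\item[(iii)] Let $e$ and $n$ be even. Suppose that $B$ has an even isolated element and is not projective. Then
\[
G_e=\{g\in\mu_e\wr\Sym(n) : \nu(g)^{e/2}=\mathrm{sgn}(g)\}.
\]
\item[(iv)] In all other cases, $G_e=\mu_e\wr T$.
\end{itemize}
\end{theorem}
\begin{proof}
The sets put aside after Lemma~\ref{End} have $G_e=\mu_e\wr T$, and by inspection they fall under (iv). So we assume \eqref{rest}.

Let $E_0$ be the splitting field of $f(x^{e_0})$, and choose $z_i\in E_0$ with $z_i^{e_0}=x_i$. Put
\[
R=\{w\in(\Z/e\Z)^n : z_1^{w_1}\cdots z_n^{w_n}\text{ is an $e$th power in }E_0\}.
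\]
This is a $T$-submodule, since roots of unity are $e$th powers in $k$. By Kummer theory, the kernel of $G_{ee_0}\to G_{e_0}$ is the annihilator of $R$ in $\mu_e^n$.

We claim that $R$ consists of constant vectors. Suppose first that $R$ has a non-constant vector of prime order $\ell$. By Lemma~\ref{Modules}, every $z_i/z_j$ is an $\ell$th power in $E_0$. So the kernel of $D_{\ell e_0}\to D_{e_0}$ is scalar. Now $D_{e_0}$ is scalar, and by Lemma~\ref{Scalars} it is the image of the scalars in $D_{\ell e_0}$. Hence $D_{\ell e_0}$ is scalar, contrary to Proposition~\ref{ScalarDiag}.

Next let $w\in R$ be any non-constant vector. Since $T$ is generated by its point stabilizers, some $\tau\in T$ fixes a point and moves $w$. Then $w-\tau w$ is non-zero and has a zero coordinate. A suitable multiple of it is non-constant of prime order. This proves the claim.

Let $r=|R|$. Then $z_1\cdots z_n$ is an $r$th power in $E_0$, so $c_0/c_n$ is an $re_0$th power in $E_0$. Hence $G_{e_0}$ has a cyclic quotient of order $re_0$, which is prime to $p$.

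If $G_{e_0}$ is $\GL(d,q)$ with $B$ projective, or $\langle-1\rangle\times M_{11}$, or a perfect group, this forces $r=1$. Otherwise $B$ is not special, $e_0=1$ and $T=\Sym(n)$. Then $r\leq2$, and $r=2$ exactly when $e$ is even and $c_0/c_n$ is a square in $E$. If $e$ is even then $p$ is odd, and the only quadratic subfield of $E$ is $K(\sqrt\Delta)$. So by Theorem~\ref{SignOdd}(ii), $r=2$ exactly in case (iii). (In that case $T\not\leq\Alt(n)$ by Theorem~\ref{SignOdd}(i), so $T$ is indeed $\Sym(n)$.)

If $r=1$ then $G_{ee_0}\geq\mu_e^n$. Taking $e_0$th powers, we see that $G_e$ contains $\mu_{e/m}^n=\ker\kappa_m$, where $m=\gcd(e,e_0)$. Thus $G_e=\kappa_m^{-1}(G_m)$. With Propositions~\ref{Table} and \ref{ScalarDiag}, this gives (i), (ii) and (iv).

If $r=2$ then $G_e$ has index $2$ in $\mu_e\wr\Sym(n)$, and $(y_1\cdots y_n)^{e/2}\in K\sqrt\Delta$. An element $g\in G_e$ multiplies this product by $\nu(g)^{e/2}$, and multiplies $\sqrt\Delta$ by $\mathrm{sgn}(g)$. This gives (iii).
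\end{proof}

\begin{corollary}
If $B$ meets at least three residue classes modulo $p$, then $G_e=\mu_e\wr\Sym(n)$ for all $e$ prime to $p$. In particular, this holds if $p>n$.
\end{corollary}

\section{Overview}

The group $C_e\wr\Sym(n)$ of characteristic zero can shrink in characteristic $p$ for three reasons only:
\begin{itemize}
\item the permutation part is alternating, or is one of the groups in Table~\ref{List};
\item the ratios of the roots of $f$ are proper powers in $E$, as in Theorem~\ref{Main}(i) and (ii);
\item the product of the roots is the discriminant times a square, as in Theorem~\ref{Main}(iii).
\end{itemize}
The last two already occur for trinomials. In characteristic $2$, the group of $x^{15}+ax^3+b$ is $\GL(2,4)\cong C_3\times\Alt(5)$. In characteristic $3$, the group of $x^{22}+ax^4+b$ is $C_2\times M_{11}$. Up to scalars, these are the exceptional monomial groups of degrees $5$ and $11$ from \cite{BFO} mentioned in the introduction. In characteristics $3$ and $5$, the group of $x^{32}+ax^2+b$ has index $2$ in $C_2\wr\Sym(16)$.

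Over a field of constants that is not algebraically closed, our results give the geometric Galois group. We have not determined the extension of constants, nor have we treated systems in several variables.

\end{document}
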